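\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}

\title{Sharp Loss and Exact Optimality of Random Regular Network Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In process flexibility and in middle-mile transportation, a planner fixes a network of average degree $d$ before demand is known, and the network is judged by its expected loss relative to the complete graph. Li, Niu, Wei, and Xu (2026) showed that random regular graphs reach a given loss with a degree that is optimal to leading order. Since the loss is exponential in the degree, this can leave the best achievable loss undetermined by an unbounded factor.

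We determine the best achievable loss in both problems up to a factor $1+o(1)$ whenever $d\to\infty$ and $d=o(\sqrt n)$, and show that random regular graphs attain it. This gives the optimal degree up to an additive $o(1)$ and rounding. For process flexibility, we also prove exact optimality at fixed degree as $n\to\infty$. For every $d$ and every i.i.d.\ demand distribution, no $d$-regular design has a smaller fractional loss than the random one. For Bernoulli demand and all sufficiently large $d$, no design with the same number of edges does. The latter statement can fail at $d=2$. Its analogue for transportation is false for every large even $d$, because line graphs do strictly better.
\end{abstract}

\section{Introduction}
A manufacturer decides which plants can make which products before it sees demand. A carrier decides which stations may share a truck before it sees their loads. Each permitted connection is costly, so both want a sparse network that performs almost as well as a complete one. That such networks exist has been a central theme in operations since \citet{JG}.

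\citet{LNWX} recently identified, to leading order, the number of edges that these networks need, and showed that random regular graphs achieve it. This paper studies the finer question that remains: for a given number of edges, what is the smallest possible loss, and does the random regular graph attain it?

\subsection{Related Work}
\paragraph{Asymptotically Optimal Designs.}
\citet{CZZ} and \citet{CMZZ} found process flexibility designs whose degree has the optimal order. \citet{Feng} introduced the transportation model and analyzed several sparse families. The work closest to ours is \citet{LNWX}. Their Theorems 3.4 and 4.3 give the sufficient degrees in Table~\ref{tab}. For transportation with fixed $d$, they also obtain the limiting loss of the random regular graph, which is within a factor $1+o_d(1)$ of optimal. We use three ideas from their paper: the isolated-node lower bound, a convexity reduction from bounded to Bernoulli-type demand, and a Tutte--Berge argument that they adapt from \citet{ER}.

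\paragraph{Exactly Optimal Designs.}
\citet{SW} proved that the long chain is optimal among $2$-regular flexibility designs. \citet{DGWZ} showed that for some i.i.d.\ demands it is beaten by an irregular design with the same number of edges. We are not aware of an earlier result of the first kind for general degree.

\paragraph{Graph Lifts.}
\citet{Ruozzi}, \citet{Csikvari}, and \citet{Lelarge} compare a graph with its lifts in order to bound partition functions and numbers of matchings by their values on a tree. We apply this strategy to expected maximum flow. Our comparison rests on the rearrangement inequality of \citet{Lorentz}.

\subsection{From Optimal Sparsity to Optimal Loss}
Let $q=1-p$ be the probability that a node is deleted in the Bernoulli demand model. Table~\ref{tab} shows that the $\log\log(1/\epsilon)$ term and the factor $1+\delta$ in the earlier guarantees can be removed, and that the additive constant can be identified. Our bounds also cover all loss targets between the fractional and the constant regime.

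\begin{table}[ht]
\centering\small
\begin{tabular}{llcc}
\toprule
Setting & Loss & Sufficient in \citet{LNWX} & Threshold in this paper\\
\midrule
Flexibility, bounded demand & $\epsilon n$ & $[\log(1/\epsilon)+c_1\log\log(1/\epsilon)]/b$ & $\log(1/\epsilon)/b+o(1)$\\
Flexibility, bounded demand & $\ell$ & $(1+\delta)\log n/b$ & $\log(n/\ell)/b+o(1)$\\
Flexibility, Bernoulli demand & $\ell$ & $(1+\delta)\log n/b$ & $\log(n/(2\ell))/b+o(1)$\\
Transportation & $\ell$ & $(1+\delta)\log n/b$ & $\log(np/\ell)/b+o(1)$\\
\bottomrule
\end{tabular}
\caption{Degree requirements, with $b=\log(1/q)$, as $n\to\infty$ and $\epsilon\to0$ with $\ell$ fixed. Rounded up, each threshold is necessary for every design and sufficient, in expectation, for the random regular graph.}
\label{tab}
\end{table}

\subsection{Organization of the Paper}
Section~\ref{s:model} describes the models, the results, and the main ideas. Section~\ref{s:flex} treats process flexibility and Section~\ref{s:trans} treats transportation. Section~\ref{s:concl} lists what remains open. Appendices~\ref{a:flex} and~\ref{a:trans} contain the deferred proofs.

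\section{Models and Overview of Main Results}\label{s:model}
Fix $p\in(0,1)$, and put $q=1-p$ and $M=1/p$.

\paragraph{Process Flexibility.}
A design is a bipartite graph $H$ with $n$ supply nodes of unit capacity and $n$ demand nodes. For a demand vector $D\ge0$, let $z(H,D)$ be the maximum flow from supply to demand along the edges of $H$. Write $D(A)=\sum_{j\in A}D_j$, and let $N(S)$ be the neighborhood of $S$. By max-flow min-cut, the unused capacity is
\begin{equation}\label{e:cut}
U(H,D)=n-z(H,D)=\max_{S}\{|S|-D(N(S))\},
\end{equation}
where $S$ ranges over sets of supply nodes. The complete graph leaves $Y=(n-D([n]))^+$ unused. The loss is $L(H,D)=U(H,D)-Y$, and $L_\cD(H)$ is its mean for $D\sim\cD$. Under the Bernoulli distribution $\cD_p$, the demands are independent and equal $M$ with probability $p$ and $0$ otherwise. We write $L(H)=L_{\cD_p}(H)$. A distribution is \emph{bounded} if it is supported on $[0,M]^n$; its coordinates may be dependent.

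\paragraph{Middle-Mile Transportation.}
A design is a graph $H$ on $n$ stations. Each station independently has a half-truckload with probability $p$, and $V$ is the set of these stations. With $\mu$ denoting the maximum matching size, the loss is $L(H,V)=2\lfloor|V|/2\rfloor-2\mu(H[V])$, and $L(H)$ is its mean.

\paragraph{Conventions.}
The number $d$ is an integer, and a design has \emph{budget} $d$ if its average degree is at most $d$. Loops and parallel edges count toward the budget. The random regular graphs $\cG(n,n,d)$ and $\cG(n,d)$ are generated by the configuration model: every node receives $d$ half-edges, and these are paired uniformly at random (across the two sides in the bipartite case, and with $nd$ even in the other). A sequence of graphs of bounded degree is \emph{locally tree-like} if, for every radius, the fraction of nodes whose ball of that radius contains a cycle tends to zero. For fixed $d$, both random models have this property in probability.

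The positive constants $C$, $c$, $d_0$, and those implicit in $O(\cdot)$, depend only on $p$. We take $d_0$ large, so $n$ is also large whenever $d_0\le d\le\sqrt n$. Put $\theta=q^{3/4}$, and fix $\eta\in(0,p/10]$ so small that
\begin{equation}\label{e:eta}
\frac{q+2\eta}{1-3\eta}+\sqrt{\frac{\eta}{1-3\eta}}\le\theta .
\end{equation}
In particular, $q+3\eta\le\theta$.

\subsection{Summary of Main Results and Design Implications}
Suppose that $d\to\infty$ and $d=o(\sqrt n)$. Up to a factor $1+o(1)$, the least loss with budget $d$ is $nq^d$ for process flexibility with worst-case bounded demand, and $npq^d$ for transportation. For process flexibility under $\cD_p$ it is
\[
\Lambda(n,d)=\int_0^{nq^d}\Phi\Big(y\sqrt{p/(qn)}\Big)\,dy\ \in\ \big[\tfrac12nq^d,\ nq^d\big],
\]
where $\Phi$ is the standard normal distribution function. Random regular graphs attain all three values (Theorems~\ref{t:lb}, \ref{t:ub}, \ref{t:tlb}, and~\ref{t:tub}).

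At fixed $d$, the two problems separate. In process flexibility, removing short cycles by passing to a lift never hurts, and random regular graphs are exactly optimal for large $d$ (Theorem~\ref{t:exact}). In transportation, well-placed triangles help, and random regular graphs are not exactly optimal (Theorem~\ref{t:line}). Dispersing the edges is thus an exact design principle in the first problem and only a first-order principle in the second.

\subsection{Key Proof Ideas}
\paragraph{Connected Bottlenecks.}
An isolated node has probability of order $q^d$. Every other small obstruction splits into connected pieces, each of which has at least two nodes with almost all neighbors deleted. Counting these pieces by spanning trees shows that together they cost only $O(nd^4q^{3d/2})$.

\paragraph{Lifts and Regularization.}
Maximum flow is submodular in the demands, which implies that every lift of a design performs at least as well per node as the design itself. So only locally tree-like designs matter. There we separate the loss into isolated nodes, single saturated demand nodes, and a remainder. The first two parts are convex in the supply and demand degrees, respectively, and the remainder is too small to compensate for any irregularity.

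\section{Process Flexibility Design}\label{s:flex}
Throughout this section,
\[
\lambda=nq^d,\qquad \xi=d^4q^{d/2}+n^{-1/8}+d/\sqrt n .
\]
Note that $\xi\to0$ when $d\to\infty$ and $d=o(\sqrt n)$.

\subsection{Lower Bound for Any Design}
\begin{theorem}\label{t:lb}
Let $d_0\le d\le\sqrt n$, and let $H$ have budget $d$.
\begin{enumerate}
\item[(a)] Under $\cD_p$, we have $L(H)\ge(1-C\xi)\Lambda(n,d)$.
\item[(b)] If a uniformly random set of $\lceil np\rceil$ nodes has demand $M$ and the others have demand $0$, then the expected loss of $H$ is at least $(1-C\xi)nq^d$.
\end{enumerate}
\end{theorem}

The bound in \citet[Theorem 3.1]{LNWX} is about $nq^d/2$. Part (a) improves it by a factor of two when $nq^d\gg\sqrt n$, and shows where the transition occurs.

\subsection{Optimality of Random $d$-Regular Bipartite Graphs}
The first result matches Theorem~\ref{t:lb} over its whole range.

\begin{theorem}[Sharp loss]\label{t:ub}
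Let $d_0\le d\le\sqrt n$ and $G\sim\cG(n,n,d)$.
\begin{enumerate}
\item[(a)] \textbf{Bernoulli demand.} $\E_GL(G)\le(1+C\xi)\Lambda(n,d)$.
\item[(b)] \textbf{Bounded demand.} $\E_GL_\cD(G)\le(1+C\xi)nq^d$ for every bounded $\cD$.
\end{enumerate}
\end{theorem}

A factor $1+o(1)$ in the loss corresponds to an additive $o(1)$ in the degree, so the two theorems give the first three rows of Table~\ref{tab}. They also show that, for constant loss, $\cD_p$ is easier than the worst bounded distribution by a factor of two.

The bounds transfer to a single sampled graph as follows. If $\xi\to0$, Markov's inequality applied to $L(G)-\min_HL(H)\ge0$ shows that $L(G)/\min_HL(H)\to1$ in probability. For any $\cD$, exchanging the partners of two half-edges changes $L_\cD(G)$ by at most $2$. By Azuma's inequality, $L_\cD(G)$ exceeds its mean by $t$ with probability at most $e^{-t^2/(8nd)}$, which is exponentially small in the fractional regime. For constant loss under a general $\cD$, our guarantee is in expectation over $G$, whereas \citet{LNWX} obtain probability $1-1/n$ at their larger degree.

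The second result has no error term. For i.i.d.\ demands, let $u(H)=\E\,U(H,D)/n$. Since $L_\cD(H)=nu(H)-\E Y$ and $\E Y$ does not depend on $H$, minimizing the loss is the same as minimizing $u$.

\begin{theorem}[Exact optimality]\label{t:exact}\
\begin{enumerate}
\item[(a)] \textbf{Regular designs, any i.i.d.\ demand.} Let $d\ge1$, and let the demands be i.i.d.\ with any law on $[0,\infty)$. There is a number $\tau_d$ such that $u(G_n)\to\tau_d$ for every locally tree-like sequence of $d$-regular bipartite graphs, and hence in probability for $G_n\sim\cG(n,n,d)$. Every $d$-regular bipartite graph $H$, of any size, satisfies $u(H)\ge\tau_d$.
\item[(b)] \textbf{All designs, Bernoulli demand.} Under $\cD_p$ and for $d\ge d_0$, every design $H$ with budget $d$, of any size, satisfies $u(H)\ge\tau_d$. More precisely, let $r=\lfloor M\rfloor+1$, and suppose that $H$ has exactly $dn$ edges. If $\Delta_1$ and $\Delta_2$ are the averages of $|\deg(v)-d|$ over supply nodes and over demand nodes, then
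\begin{equation}\label{e:stab}
u(H)\ge\tau_d+cq^d\Delta_1+cq^{rd}\Delta_2 .
\end{equation}
Moreover, $\tau_d=q^d+p\,\E\big(\Bin(d,q^{d-1})-M\big)^++O\big(d^{2r+3}q^{(r+1)d}\big)$.
\end{enumerate}
\end{theorem}

Part (a) is a large-system extension of the theorem of \citet{SW} to all degrees. By \eqref{e:stab}, every asymptotically optimal design in part (b) is regular at all but $o(n)$ nodes.

The inequality $u(H)\ge\tau_d$ of part (b) also holds when $d\le M$. In that case a node with positive demand can absorb all adjacent capacity, so $\tau_d=q^d$, which is the isolated-node bound. It does not hold for all $d$, however. The next result, proved in Appendix~\ref{a:flex}, shows that the phenomenon of \citet{DGWZ} occurs under $\cD_p$, with an unbounded ratio.

\begin{proposition}\label{p:two}
Under $\cD_p$, as $q\to0$, we have $\tau_2\ge(1/e-o(1))q$. On the other hand, there are arbitrarily large designs $H$ with budget $2$ and $u(H)\le Aq^{13/12}$, where $A$ is an absolute constant.
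\end{proposition}

\subsection{Key Connectivity Properties}
Given $D\in[0,M]^n$, call the nodes in $V=\{j:D_j=M\}$ \emph{active}. A supply node with no active neighbor is \emph{isolated}, and $I$ is the number of such nodes. For $T\subseteq V$, define
\[
S(T)=\{i:\emptyset\ne N(i)\cap V\subseteq T\},\qquad f(T)=|S(T)|-M|T| .
\]
When $D\in\{0,M\}^n$, formula \eqref{e:cut} becomes
\begin{equation}\label{e:f}
U=I+\max_{T\subseteq V}f(T).
\end{equation}
The connected components of the subgraph induced by $T\cup S(T)$ divide $T$ into sets $T_l$, which we call the \emph{components} of $T$. No node of $S(T)$ is adjacent to two of them, so
\begin{equation}\label{e:add}
f(T')=\sum_lf(T'\cap T_l)\qquad\text{for all }T'\subseteq T.
\end{equation}
We say that $T$ is \emph{connected} if it has one component. A \emph{bottleneck} is a connected set $T$ with $f(T)>0$. Let $R_k$ be the sum of $|S(T)|$ over all bottlenecks with $k\le|T|\le2\eta n$. Finally, let $\cE$ be the event that every set $W$ of at most $(1-\eta)pn$ demand nodes has $|N(W)|\ge M|W|$.

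\begin{lemma}\label{l:conn}
Let $d_0\le d\le\sqrt n$ and $G\sim\cG(n,n,d)$. Then $\PP(\cE^c)\le n^{-d/4}\le q^{2d}$. For every fixed $V$ with $|V|\ge(p-\eta)n$,
\[
\E_GR_1\le Cnd^4q^{3d/2},\qquad \E_GR_k\le Cnk^22^{-k}\quad(k\ge1).
\]
\end{lemma}

The proof is in Appendix~\ref{a:flex}. The role of $\cE$ is to show that a large cut can do no more damage than a shortage of total demand.

\begin{lemma}\label{l:red}
On $\cE$, for large $n$ and every $D\in[0,M]^n$,
\[
U(G,D)\le\max\Big\{Y,\ I+\max_{T\subseteq V,\ |T|\le2\eta n}f(T)\Big\}.
\]
Consequently, $L(G,D)\le(I-Y)^++R_1$.
\end{lemma}
\begin{proof}
Let $S$ attain \eqref{e:cut}, and let $W$ be the set of demand nodes outside $N(S)$. Then $|S|\le n-|N(W)|$. If $|W|\le(1-\eta)pn$, this gives $|S|\le n-D(W)$, so $U\le n-D([n])\le Y$.

Otherwise, apply $\cE$ to a subset of $W$ of size $\lfloor(1-\eta)pn\rfloor$ to get $|S|\le\eta n+M\le2\eta n$. For $T=N(S)\cap V$, we have $0\le U\le|S|-M|T|\le I+f(T)$, and hence also $|T|\le2\eta n$. The last assertion follows because \eqref{e:add} gives $f(T)\le R_1$.
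\end{proof}

\subsection{Proofs of Theorems~\ref{t:lb} and~\ref{t:ub}}
Let $K=|V|$ and $\bar\lambda_K=n(1-K/n)^d$. We first record two estimates under $\cD_p$.

The quantity $\E(1-K/n)^{2d}$ is the probability that $2d$ independent uniform demand nodes are all inactive. After $l$ draws, the next is a repetition with probability at most $l/n$. So this probability is at most $q^{2d}\prod_{l<2d}(1+lp/(qn))\le q^{2d}(1+Cd^2/n)$. Since $\E\bar\lambda_K\ge\lambda$ by Jensen's inequality, we obtain
\begin{equation}\label{e:mom}
\E(\bar\lambda_K-\lambda)^2\le C\lambda^2d^2/n .
\end{equation}
Next, $MK$ has mean $n$ and variance $nq/p$. The Berry--Esseen theorem gives, uniformly in $y\ge0$,
\begin{equation}\label{e:BE}
\PP(Y\le y)=\Phi\big(y\sqrt{p/(qn)}\big)+O(n^{-1/2}),\qquad\text{so}\qquad
\E(\lambda-Y)^+=\Lambda(n,d)+O(\lambda n^{-1/2}).
\end{equation}
As $\Lambda(n,d)\ge\lambda/2$, additive errors of order $\lambda\xi$ are harmless below.

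\begin{proof}[Proof of Theorem~\ref{t:lb}]
In both parts, $V$ is uniform given $K$, and $L(H,D)\ge(I-Y)^+$. A supply node with $k$ distinct neighbors is isolated with conditional probability $\binom{n-k}{K}/\binom nK$, which is convex and nonincreasing in $k$. Two applications of Jensen's inequality give
\[
\E[L(H,D)\mid K]\ge(\underline\lambda_K-Y)^+,\qquad
\underline\lambda_K=n\frac{\binom{n-d}{K}}{\binom nK}=n\prod_{l=0}^{d-1}\frac{(n-K-l)^+}{n-l}\le\bar\lambda_K .
\]
In part (b), $Y=0$ and $\underline\lambda_K\ge n(q-d/n)^d\ge\lambda(1-Cd^2/n)$. In part (a), $\E\underline\lambda_K=\lambda$. Hence $\E|\underline\lambda_K-\lambda|=2\E(\underline\lambda_K-\lambda)^+\le C\lambda d/\sqrt n$ by \eqref{e:mom}, and \eqref{e:BE} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ub}]
The loss never exceeds $n$. By Lemmas~\ref{l:conn} and~\ref{l:red}, every $D\in[0,M]^n$ with $K\ge(p-\eta)n$ satisfies
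\begin{equation}\label{e:main}
\E_GL(G,D)\le\E_G(I-Y)^++C\lambda d^4q^{d/2}.
\end{equation}
Given $V$, any $m$ specified supply half-edges all avoid $V$ with probability $\prod_{l<m}\frac{(n-K)d-l}{nd-l}$. The factors are nonincreasing, so taking $m=d$ and $m=2d$ gives
\begin{equation}\label{e:var}
\mathrm{Var}(I\mid V)\le\E[I\mid V]\le\bar\lambda_K .
\end{equation}

\paragraph{Bernoulli demand.}
By Hoeffding's inequality, $\PP(K<(p-\eta)n)\le e^{-2\eta^2n}\le q^{2d}$. It therefore suffices to bound $\E(I-Y)^+$. If $\lambda\ge n^{1/4}$, then \eqref{e:mom} and \eqref{e:var} give
\[
\E(I-Y)^+\le\E(\lambda-Y)^++\E(I-\lambda)^+\le\E(\lambda-Y)^++C\sqrt\lambda+C\lambda d/\sqrt n ,
\]
and we use \eqref{e:BE} and $\sqrt\lambda\le\lambda n^{-1/8}$. If $\lambda<n^{1/4}$, put $y_0=n^{3/8}$ and note that $(I-Y)^+\le I\one{Y\le y_0}+I^2/y_0$. By \eqref{e:mom}--\eqref{e:BE} and \eqref{e:var}, the first term has mean at most $\lambda(1/2+C\xi)$. The second has mean at most $C(\lambda+\lambda^2)/y_0\le C\lambda n^{-1/8}$. Since $\lambda/2\le\Lambda(n,d)$, part (a) follows.

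\paragraph{Bounded demand.}
We use the reduction of \citet[Lemmas 3.7 and 3.8]{LNWX}. On the slice $\{D\in[0,M]^n:D([n])=x\}$, the function $\E_GL(G,D)$ is convex by \eqref{e:cut} and is symmetric in the coordinates. It is thus maximized at the vertex $D^x=(M,\dots,M,x-M\lfloor xp\rfloor,0,\dots,0)$. Both $z(G,D)$ and $D([n])-z(G,D)$ are nondecreasing in $D$. The first fact for $x\ge n$, and the second for $x\le n$, give $L(G,D^x)\le L(G,D^n)$. For $D^n$ we have $K=\lfloor np\rfloor$, so $\E_GI\le n(q+1/n)^d\le\lambda(1+Cd/n)$. Part (b) now follows from \eqref{e:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:exact}(a)}
An \emph{$m$-lift} $\widetilde H$ of $H$ has $m$ copies of each node. For each edge $e$ of $H$ there is a permutation $\sigma_e$ of $[m]$, and copy $l$ of the supply end of $e$ is joined to copy $\sigma_e(l)$ of its demand end.

\begin{lemma}[Lifts never hurt]\label{l:lift}
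For i.i.d.\ demands, every lift of every bipartite graph $H$ satisfies $u(\widetilde H)\le u(H)$.
\end{lemma}
\begin{proof}
By max-flow min-cut, $z(\widetilde H,D)$ is the minimum of $|N(W)|+\sum_{j\notin W}D_j$ over sets $W$ of demand nodes. If $W$ and $W'$ are optimal for $D$ and $D'$, use $W\cup W'$ for $D\vee D'$ and $W\cap W'$ for $D\wedge D'$. Since $|N(\cdot)|$ is submodular, this shows that $z(\widetilde H,\cdot)$ is submodular.

Suppose that the demand nodes are divided into classes, that demand is constant on each class, and that the class values are i.i.d. Fix the values of all but two classes, and let $g(x,y)$ be the flow as a function of the remaining two. Submodularity gives $g(x,y)+g(y,x)\ge g(x,x)+g(y,y)$. Taking expectations, we see that merging the two classes cannot increase the expected flow.

Start with singleton classes, and merge until each class consists of the $m$ copies of one node. The demands are then copied from an i.i.d.\ vector $D$ on $H$. Copying an optimal flow of $H$ gives a flow of value $m\,z(H,D)$ in $\widetilde H$.
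\end{proof}

The next lemma is analogous to the local approximation of maximum matchings by \citet{NO} and \citet{EL}. Appendix~\ref{a:flex} gives a short proof.

\begin{lemma}[Locality]\label{l:local}
For i.i.d.\ demands, $u(G_n)$ converges to the same limit $\tau_d$ along every locally tree-like sequence of $d$-regular bipartite graphs.
\end{lemma}

Now fix $H$ and choose the permutations $\sigma_e$ independently and uniformly. Exploring a ball of fixed radius in $\widetilde H$ reveals a bounded number of their values, and each leads to a previously seen node with probability $O_H(1/m)$. So random lifts are locally tree-like in probability as $m\to\infty$. If $H$ is $d$-regular, then so are its lifts, and the two lemmas give $u(H)\ge\lim u(\widetilde H)=\tau_d$. \qed

\subsection{Proof of Theorem~\ref{t:exact}(b)}
Put $a=q^{d-1}$ and $h(x)=p\,\E(\Bin(x,a)-M)^+$ for integers $x\ge0$. We build a nearly optimal cut for regular graphs by a local rule, and then transfer it to an arbitrary design.

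\paragraph{A Local Cut.}
Call $T\subseteq V$ \emph{critical} if $f(T)>f(T')$ for every proper subset $T'$. The function $f$ is supermodular, because $|S(T)|$ is a sum of indicators that $T$ contains a given set. So if $A$ is critical, every $T$ satisfies
\[
f(T\cup A)-f(T)\ge f(A)-f(T\cap A)\ge0,
\]
and the last inequality is strict unless $A\subseteq T$. Applying this twice shows that the union of two critical sets is critical. By \eqref{e:add}, the components of a critical set are critical, and hence are bottlenecks.

Let $X_k$ be the union of all connected critical sets with at most $k$ nodes. Membership in $X_k$ is determined by a ball of radius $2k$. Hence $\E[I+f(X_k)]/n$ has a common limit $\tau_{d,k}$ along all locally tree-like $d$-regular sequences. We claim that
\begin{equation}\label{e:tauk}
\lim_{k\to\infty}\tau_{d,k}=\tau_d .
\end{equation}
By \eqref{e:f}, $\tau_{d,k}\le\tau_d$. For the converse, take $G\sim\cG(n,n,d)$ and an inclusion-minimal maximizer $T$ of $f$ among sets of size at most $2\eta n$. This set is critical. Its components of size at most $k$ lie in the critical set $X_k$, so together they contribute at most $f(X_k)$. The others contribute at most $R_{k+1}$. On $\cE$, Lemma~\ref{l:red} thus gives $U\le Y+I+f(X_k)+R_{k+1}$. Take expectations and let $n\to\infty$. Since $\E Y=o(n)$, Lemma~\ref{l:conn} yields $\tau_d\le\tau_{d,k}+Ck^22^{-k}$, proving \eqref{e:tauk}.

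\paragraph{Three Sources of Loss.}
In any design, put $s_j=|S(\{j\})|$ for $j\in V$. Let $e_2(X)$ count the nodes of $S(X)$ that have at least two active neighbors, and define
\[
J=\sum_{j\in V}(s_j-M)^+,\qquad \rho(X)=e_2(X)-\sum_{j\in X}(M-s_j)^+ .
\]
Then $f(X)=\rho(X)+\sum_{j\in X}(s_j-M)^+$. Adding to $X$ all nodes with $s_j>M$ does not decrease $\rho$. Therefore
\begin{equation}\label{e:three}
f(X)\le J+\rho(X)\qquad\text{and}\qquad U\ge I+J+\rho(X)\qquad\text{for all }X\subseteq V.
\end{equation}

Now consider a locally tree-like $d$-regular sequence, along which $\E I/n\to q^d$ and $\E J/n\to h(d)$. Let $Z$ be $X_k$ with its one-node components removed. Those nodes have $s_j>M$ and do not affect $e_2$, so $\rho(Z)=\rho(X_k)$. By \eqref{e:three},
\begin{equation}\label{e:rho}
\E\rho(Z)/n\ge\tau_{d,k}-q^d-h(d)-o(1).
\end{equation}

The set $Z$ is very sparse. If $j\in Z$, then $j$ has a neighbor $i\in S(X_k)$ with at least two active neighbors. Cover each active neighbor of $i$ by a connected critical set of size at most $k$. The union of these sets is a bottleneck $T\ni j$ with $2\le t=|T|\le dk$. It has $s=|S(T)|\ge\lfloor2M\rfloor+1\ge r+1$, and $t<s$.

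Suppose that the ball of radius $2dk+2$ around $j$ is a tree. Then $T\cup S(T)$ is a subtree containing $j$, and there are at most $(ed)^{s+t}$ such subtrees with $s+t$ nodes. The nodes of $S(T)$ have $sd-(s+t-1)\ge s(d-2)$ further neighbors, all of which must be inactive. So for all but $o(n)$ nodes $j$,
\begin{equation}\label{e:pi}
\PP(j\in Z)\le\pi:=\sum_{s\ge r+1}s(ed)^{2s}q^{s(d-2)}\le Cd^{2r+2}q^{(r+1)d}.
\end{equation}
Since $\rho(Z)\le d|Z|$, equations \eqref{e:tauk}--\eqref{e:pi} give $0\le\tau_d-q^d-h(d)\le d\pi$. This is the stated expansion of $\tau_d$.

\paragraph{Comparison with an Arbitrary Design.}
Adding edges cannot increase $u$, so it suffices to prove \eqref{e:stab}. Let $H$ have exactly $dn$ edges, supply degrees $d_i$, and demand degrees $d_j$. Move the supply ends of $n\Delta_1/2$ edges and the demand ends of $n\Delta_2/2$ edges to obtain a $d$-regular graph $H'$. This alters the neighborhoods of at most $n(\Delta_1+\Delta_2)$ supply nodes.

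Lift $H$ and $H'$ with the same permutations $\sigma_e$. Random choices show that both sequences of lifts can be made locally tree-like as $m\to\infty$. Copies of an unaltered supply node have the same neighbors in the two lifts. Give the lifts the same demands, and construct $Z$ in $\widetilde H'$. By Lemma~\ref{l:lift} and \eqref{e:three},
\begin{equation}\label{e:comp}
u(H)\ge\frac1{mn}\,\E\big[I_{\widetilde H}+J_{\widetilde H}+\rho_{\widetilde H}(Z)\big].
\end{equation}
We bound the three terms as $m\to\infty$. For a convex sequence $g$, let $\underline g\le g$ be the function that agrees with $g$ at $d-1,d,d+1$ and is linear on each side of $d$. The average of $\underline g$ over integers with mean $d$ and mean absolute deviation $\Delta$ is
\begin{equation}\label{e:conv}
g(d)+\tfrac12\big[g(d+1)-2g(d)+g(d-1)\big]\Delta .
\end{equation}

The first term in \eqref{e:comp} tends to $\frac1n\sum_iq^{d_i}$. By \eqref{e:conv}, this is at least $q^d+\frac12p^2q^{d-1}\Delta_1$.

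For the second term, consider an active node $j$ with a tree neighborhood. Then $s_j$ is a sum of independent Bernoulli variables with means $q^{d_i-1}$, one for each edge at $j$. Let $d_j'$ count the edges at $j$ whose supply end has $d_i\le d$. The limit of the second term is at least $\frac1n\sum_jh(d'_j)$, and
\[
\sum_j(d_j-d'_j)=\sum_{i:\,d_i>d}d_i\le(d+1)\,n\Delta_1/2\le dn\Delta_1 .
\]
With $\phi(x)=(x-M)^+$ and $B\sim\Bin(x,a)$, we have
\[
h(x+2)-2h(x+1)+h(x)=pa^2\,\E[\phi(B+2)-2\phi(B+1)+\phi(B)]\ge0 .
\]
So $h$ is convex. Taking $x=d-1$ and keeping only the event $B=r-2$ gives
\[
\gamma:=\tfrac12[h(d+1)-2h(d)+h(d-1)]\ge\tfrac12p(r-M)a^r(1-a)^d\ge cq^{rd}.
\]
Because $M>1$, the slopes of $\underline h$ are at most $h(d+1)-h(d)\le a\,\PP(\Bin(d,a)\ge1)\le da^2$. Thus $h(d'_j)\ge\underline h(d_j)-da^2(d_j-d'_j)$. By \eqref{e:conv}, the limit of the second term is at least $h(d)+\gamma\Delta_2-d^2a^2\Delta_1$.

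For the third term, note that adding a supply node never decreases $\rho(Z)$. Deleting one decreases $\rho(Z)$ by at most $1$, and only if that node is adjacent to $Z$. So $\rho_{\widetilde H'}(Z)-\rho_{\widetilde H}(Z)$ is at most the number of altered supply nodes adjacent to $Z$ in $\widetilde H'$. By \eqref{e:rho} and \eqref{e:pi}, the third term is at least $\tau_{d,k}-q^d-h(d)-d\pi(\Delta_1+\Delta_2)-o(1)$.

Adding the three bounds and letting $k\to\infty$ gives
\[
u(H)\ge\tau_d+\big(\tfrac12p^2q^{d-1}-d^2q^{2d-2}-d\pi\big)\Delta_1+(\gamma-d\pi)\Delta_2 .
\]
By \eqref{e:pi}, the two coefficients are at least $cq^d$ and $cq^{rd}$ when $d\ge d_0$. \qed

\section{Middle-Mile Transportation Design}\label{s:trans}
Call the stations in $V$ active. Let $K=|V|$, and let $I$ be the number of isolated nodes of $H[V]$, ignoring loops. Every matching misses at least $I+\one{K-I\text{ odd}}$ active nodes, while the complete graph misses $\one{K\text{ odd}}$. Hence
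\begin{equation}\label{e:L0}
L(H,V)\ge L_0:=I+(-1)^K\one{I\text{ odd}} .
\end{equation}
If station $v$ has $k_v$ distinct neighbors other than itself, then $\E I=p\sum_vq^{k_v}$. By Jensen's inequality, this is at least $npq^d$ for any design with budget $d$.

\subsection{Lower Bound for Any Design}
When $npq^d$ is small, the bound of \citet[Theorem 4.1]{LNWX} is about $npq^d/2$, because the parity term might cancel part of the loss. The next lemma, proved in Appendix~\ref{a:trans}, shows that no design can exploit this.

\begin{lemma}[Parity]\label{l:par}
If $d_0\le d\le\sqrt n$ and $H$ has budget $d$, then $|\E L_0-\E I|\le C(d/n)\,\E I$.
\end{lemma}

Together with \eqref{e:L0}, this proves the following bound.

\begin{theorem}\label{t:tlb}
If $d_0\le d\le\sqrt n$ and $H$ has budget $d$, then $L(H)\ge(1-Cd/n)\,npq^d$.
\end{theorem}

\subsection{Optimality of Random $d$-Regular Graphs}
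Random regular graphs match this bound, which gives the last row of Table~\ref{tab}.

\begin{theorem}[Sharp loss]\label{t:tub}
If $d_0\le d\le\sqrt n$ and $G\sim\cG(n,d)$, then
\[
\E_GL(G)\le\big(1+Cd^4q^{d/2}+Cd^2/n\big)\,npq^d .
\]
\end{theorem}

In contrast with Theorem~\ref{t:exact}, however, they are not exactly optimal.

\begin{theorem}[Failure of exact optimality]\label{t:line}
Fix an even $d\ge d_0$, and put $\omega=d^2p^3q^{2d-2}$. With probability tending to one as $n\to\infty$, the graph $G\sim\cG(n,d)$ satisfies $L(G)\ge n(pq^d+0.49\,\omega)$. For all large $n$, some design $H$ with budget $d$ satisfies $L(H)\le n(pq^d+0.34\,\omega)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:tub}}
A \emph{bottleneck} is now a pair $(A,X)$ of disjoint subsets of $V$ such that $2\le|A|\le\eta n$, $|X|<|A|$, the graph $G[A\cup X]$ is connected, and all active neighbors of $A$ lie in $A\cup X$. Let $R$ be the sum of $|A|$ over all bottlenecks. Let $\cE'$ be the event that any two disjoint sets of at least $\eta n$ nodes are joined by an edge. The following lemma is proved in Appendix~\ref{a:trans}.

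\begin{lemma}\label{l:tconn}
Let $d_0\le d\le\sqrt n$ and $G\sim\cG(n,d)$. Then $\PP(\cE')\ge1-q^{2d}$ and $\E_{G,V}I\le(1+Cd^2/n)npq^d$. For every fixed $V$ with $|V|\ge(p-\eta)n$, we have $\E_GR\le Cnd^4q^{3d/2}$.
\end{lemma}

Assume that $\cE'$ holds and $K\ge(p-\eta)n$. Let $G^*$ be $G[V]$ without its isolated nodes, and let $\delta^*$ be the number of nodes missed by a maximum matching of $G^*$. By the Tutte--Berge formula \citep{Berge}, there is a set $X$ such that $G^*-X$ has $|X|+\delta^*$ odd components.

One node from each component forms an independent set, so $\cE'$ gives $|X|\le3\eta n$. Thus $G[V]-X$ has at least $6\eta n$ nodes. If all its components had fewer than $\eta n$ nodes, we could group them into two sets contradicting $\cE'$. So one component has at least $\eta n$ nodes, and by $\cE'$ the others together have fewer than $\eta n$.

Let $A$ be the union of the components of $G^*-X$ other than the large one. There are at least $|X|+\delta^*-1$ of them. Consider the graph on $A\cup X$ formed by the edges with at least one end in $A$. Write its components as $A_l\cup X_l$, and let $c_l$ be the number of components of $G[A_l]$. Then $\sum_l(c_l-|X_l|)\ge\delta^*-1$. If $c_l>|X_l|$, then $|X_l|<|A_l|$, and $|A_l|\ge2$ because $G^*$ has no isolated node. So $(A_l,X_l)$ is a bottleneck, and we conclude that $\delta^*\le1+R$.

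If $R=0$, parity forces $\delta^*=\one{K-I\text{ odd}}$. Otherwise $\delta^*\le2R$. In both cases $L(G,V)\le L_0+2R$. Our two assumptions fail with probability at most $2q^{2d}$, and always $L(G,V)\le n$ and $L_0\ge0$. Therefore
\[
\E_GL(G)\le\E L_0+Cnd^4q^{3d/2},
\]
and Lemmas~\ref{l:par} and~\ref{l:tconn} complete the proof. \qed

\subsection{Proof of Theorem~\ref{t:line}}
Suppose that an active node $w$ is the only active neighbor of two other active nodes. Then one of those two is unmatched. It is not isolated, and it determines $w$. Since $G$ is locally tree-like, $L(G)/n$ is therefore at least
\[
pq^d+p\,\PP\big(\Bin(d,pq^{d-1})\ge2\big)-o(1)
\]
in probability. The middle term is $(1/2-o_d(1))\omega$, which proves the first assertion.

For the second, put $k=d/2+1$ and take an integer $g\ge q^{-3d}$. Let $B$ be a $k$-regular graph of girth greater than $g+1$ \citep{ES}. Its line graph $H$ is $d$-regular and has $n=|E(B)|$ nodes. Induced subgraphs of $H$ are claw-free, and a connected claw-free graph of even order has a perfect matching \citep{Sumner,LV}. In a component of odd order, we first delete a node that does not disconnect it. So $L(H,V)$ is at most the number of components with an odd number of edges in the subgraph of $B$ formed by the active edges.

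At most $n/g$ components have more than $g$ edges. A component with $s\le g$ edges is an induced tree in $B$, and its $(s+1)k-2s$ boundary edges are inactive. The expected number with $s=1$ is $npq^d$. For $s=3$, there are $n(k-1)^2$ paths and $n(k-1)(k-2)/3$ stars, at most $nd^2/3$ trees in all. Each is a component with probability $p^3q^{2d-2}$. The sizes $s\ge5$ contribute at most
\[
n\sum_{s\ge5}(ed)^sq^{(s+1)(k-2)}\le Cnd^5q^{3d}.
\]
Thus the expected number of unmatched stations is at most $n(pq^d+\omega/3+Cd^5q^{3d})$. For general large $n$, take disjoint copies of $H$ and a bounded number of isolated stations. \qed

\section{Conclusion and Future Directions}\label{s:concl}
Random regular graphs attain the least possible loss up to a factor $1+o(1)$ in both problems, across the fractional, intermediate, and constant regimes. At large fixed degree, they are exactly optimal for process flexibility, but not for transportation.

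Two questions remain. First, under $\cD_p$ we have not decided whether random regular graphs are optimal among all flexibility designs when $1/p<d<d_0$. Proposition~\ref{p:two} gives a negative answer for $d=2$ and $p$ near $1$, and we know of no counterexample with $d\ge3$. Second, we have not identified the best transportation design at fixed degree. In particular, we do not claim that line graphs are optimal.

\appendix
\section{Proofs for Process Flexibility Design}\label{a:flex}
\subsection{Proof of Lemma~\ref{l:conn}}
\paragraph{Expansion.}
Let $1\le w\le(1-\eta)pn$ and $x=Mw/n\le1-\eta$. If a set of $w$ demand nodes violates $\cE$, then its $dw$ half-edges all end in some set of $\lfloor Mw\rfloor$ supply nodes. This has probability at most
\[
\binom nw\binom n{\lfloor Mw\rfloor}x^{dw}\le\big(Me^{M+1}x^{d-M-1}\big)^w\le x^{dw/2}
\]
for $d\ge d_0$. The function $w\log(n/(Mw))$ is concave. It equals $\log(n/M)$ at $w=1$ and is at least $cn$ at the other endpoint. Hence $\PP(\cE^c)\le n(M/n)^{d/2}\le n^{-d/4}$.

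\paragraph{Bottlenecks.}
We count bottlenecks with $|T|=t\le2\eta n$ and $|S(T)|=s>t$. Choose the two node sets, one of the $s^{t-1}t^{s-1}$ spanning trees of the complete bipartite graph between them, and a pair of half-edges for each tree edge. The chosen pairs are all present with probability at most $(2/(nd))^{s+t-1}$.

At least $s(d-2)$ half-edges of $S(T)$ remain, and all must end in $T$ or outside $V$. Expose them one at a time. All demand half-edges used so far belong to this target set, so each step succeeds with conditional probability at most $(n-|V|+t)/n\le q+3\eta\le\theta$. The expected number of these bottlenecks is thus at most
\[
\Big(\frac{en}s\Big)^s\Big(\frac{en}t\Big)^ts^{t-1}t^{s-1}\Big(\frac{2d}n\Big)^{s+t-1}\theta^{s(d-2)}
\le n(2ed)^{s+t}(t/s)^{s-t}\theta^{s(d-2)}\le n\beta^s,
\]
where $\beta=(2ed)^2\theta^{d-2}\le1/2$. Summing gives $\E_GR_k\le n\sum_{s\ge k+1}s^2\beta^s\le Cnk^2\beta^{k+1}$. Both bounds follow. \qed

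\subsection{Proof of Lemma~\ref{l:local}}
In a $d$-regular graph, we may truncate the demands at $d$ without changing $z$. By linear programming duality,
\[
z(G,D)=\min_{y\in[0,1]^n}g(y),\qquad g(y)=\sum_iy_i+\sum_jD_j\max_{i\in N(j)}(1-y_i).
\]
Choose the subgradient of $g$ that splits each $D_j$ equally among the maximizing neighbors of $j$. Its coordinates have absolute value at most $d^2$.

For a convex function with subgradients of norm at most $B$ on a convex set of diameter at most $A$, the average of $k$ projected subgradient iterates with step $A/(B\sqrt k)$ is within $AB/\sqrt k$ of the minimum \citep[Theorem 3.2]{Bubeck}. Here $A=\sqrt n$ and $B=d^2\sqrt n$, so the step $1/(d^2\sqrt k)$ does not depend on $n$. Starting from $y=0$, we obtain $\bar y$ with $0\le g(\bar y)-z(G,D)\le nd^2/\sqrt k$.

Each $\bar y_i$ depends only on the isomorphism type of the ball of radius $2k$ around $i$, together with its demands. So $\E g(\bar y)/n$ has a common limit along all locally tree-like $d$-regular sequences. All limit points of $u(G_n)$, over all such sequences, therefore lie in one interval of length $d^2/\sqrt k$. Let $k\to\infty$. \qed

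\subsection{Proof of Proposition~\ref{p:two}}
By Lemma~\ref{l:local}, we can evaluate $\tau_2$ on long cycles. Runs of exactly $k\ge0$ active demand nodes between two inactive ones have density $q^2p^k$. The $k+1$ supply nodes of such a run leave at least $k+1-kM=1-kq/p$ unused. Hence
\[
\tau_2\ge\sum_{k\ge0}q^2p^k(1-kq/p)^+=(1+o(1))\,q\int_0^1e^{-x}(1-x)\,dx=(1/e+o(1))q .
\]

For the construction, put $\ell=\lceil q^{-3/4}\rceil$, $w=\lceil q^{-2/3}\rceil$, and $\delta=\ell q/p$, so that $\delta\le1$ for small $q$. Take $w$ chains, each with supply nodes $i_1,\dots,i_\ell$, demand nodes $j_1,\dots,j_\ell$, and the $2\ell-1$ edges $i_lj_l$ and $i_lj_{l+1}$. Join the last supply node of every chain to the first demand node of every chain. Finally, add $w^2$ separate edges, each with its own supply and demand node. There are $n=w\ell+w^2$ nodes per side and $2n-w$ edges.

We route the flow as follows.
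\begin{itemize}
\item In a chain with no inactive node, $i_l$ sends $(\ell-l)q/p$ to $j_{l+1}$ and the rest of its capacity to $j_l$. This uses all capacity and leaves demand $\delta$ unmet at $j_1$.
\item In a chain whose only inactive node is $j_{l_0}$, node $i_l$ serves $j_l$ for $l<l_0$ and $j_{l+1}$ for $l_0\le l<\ell$. Only $i_\ell$ is left, and it can serve the unmet demand of chains of the first kind.
\item In a chain with $y\ge2$ inactive nodes, each $i_l$ serves $j_l$, which leaves $y$ units unused. This costs at most $\E[y(y-1)]\le\ell^2q^2$ per chain in expectation.
\end{itemize}
Let $Y_0$ and $Y_1$ count the chains of the first two kinds. These chains leave $(Y_1-\delta Y_0)^+$ unused. The variable $Y_1-\delta Y_0$ is a sum of $w$ independent terms in $[-1,1]$, each with mean $\ell qp^{\ell-1}-\delta p^\ell=0$. So its positive part has mean at most $\sqrt w$. The separate edges leave $qw^2$ unused in expectation. Therefore
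\[
u(H)\le\frac{\sqrt w+w\ell^2q^2+qw^2}{w\ell}\le Aq^{13/12}.
\]
Disjoint copies give arbitrarily large designs. \qed

\section{Proofs for Middle-Mile Transportation Design}\label{a:trans}
\subsection{Proof of Lemma~\ref{l:par}}
Let $g=\one{I\text{ odd}}$ and $\chi_A=(-1)^{|A\cap V|}$. Let $\iota_v$ be the probability that switching the status of $v$ changes $g$. Such a change requires that $v$ have no active neighbor, or that some active neighbor of $v$ have no other active neighbor. Thus $\iota_v\le q^{k_v}+\sum_{w\sim v}pq^{k_w-1}$.

For $d\ge d_0$ and all $k\ge0$, we have $kq^k\le2d(q^k+q^d)$. Since also $nq^d\le\sum_vq^{k_v}$, it follows that
\[
\sum_v\iota_v\le\sum_v(1+k_vp/q)q^{k_v}\le Cd\,\E I .
\]
For $v\in A$, the variable $\chi_{\{v\}}-(q-p)$ equals $-2q$ with probability $p$ and $2p$ with probability $q$. Conditioning on the other stations gives
\[
\big|\E[\chi_Ag]\big|\le|q-p|\,\big|\E[\chi_{A\setminus\{v\}}g]\big|+2pq\,\iota_v .
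\]
Start from $A=[n]$, remove the stations one at a time, and average over all orders of removal. Since $2pq/(1-|q-p|)\le1$ and $g\le I$,
\[
\big|\E[(-1)^Kg]\big|\le\frac1n\sum_v\iota_v+|q-p|^n\,\E I\le C\frac dn\,\E I . \qquad\qed
\]

\subsection{Proof of Lemma~\ref{l:tconn}}
\paragraph{No Large Empty Cut.}
Fix two disjoint sets of at least $\eta n$ nodes. Exposing the partners of all half-edges of the first set takes at least $\eta nd/2$ steps. As long as the second set has been avoided, the next step avoids it with probability at most $1-\eta$. So $\cE'$ fails with probability at most $4^n(1-\eta)^{\eta nd/2}\le q^{2d}$.

\paragraph{Isolated Nodes.}
Expose the half-edges of a station $v$. Each step creates a loop or a parallel edge with conditional probability at most $2d/n$, and each such step lowers $k_v$ by at most $2$. Thus $\E_Gq^{k_v}\le q^d(1+2d/(nq^2))^d\le q^d(1+Cd^2/n)$.

\paragraph{Bottlenecks.}
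Let $|A|=s$ and $|A\cup X|=m<2s$. There are at most $\binom nm2^mm^{m-2}\le(2en)^m$ choices of the two sets and a spanning tree on their union. The tree is present with probability at most $(2d/n)^{m-1}$, by a union bound over the half-edges that form it.

Given these half-edges, at least $s(d-4)$ half-edges of $A$ remain. Expose them one at a time. At each step, at least $(1-3\eta)nd$ possible partners remain. The partner lies in $X$ or outside $V$ with probability at most $\alpha_1=(q+2\eta)/(1-3\eta)$, which uses up one half-edge of $A$. It lies in $A$ with probability at most $\alpha_2=\eta/(1-3\eta)$, which uses up two. No other outcome is allowed.

By \eqref{e:eta}, $\alpha_1\le\theta$ and $\alpha_1\theta+\alpha_2\le\theta^2$. By induction, $w$ remaining half-edges are all paired in an allowed way with probability at most $\theta^w$. Summing over $|X|<s$ and over $s$, we obtain
\[
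\E_GR\le n\sum_{s\ge2}s^2\big[(4ed)^2\theta^{d-4}\big]^s\le Cnd^4q^{3d/2}. \qquad\qed
\]
\end{document}
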